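\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,lined,boxed]{algorithm2e}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\R}{\mathbb{R}}
\newcommand{\OPT}{\mathtt{OPT}}
\newcommand{\grid}{\mathsf{grid}}
\newcommand{\Sweep}{\mathsf{Sweep}}
\newcommand{\A}{\mathcal{A}}

\title{Differentially private $k$-means clustering via a single threshold sweep}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chaturvedi, Nguyen and Xu showed that Euclidean $k$-means has a polynomial-time $(\epsilon_p,\delta_p)$-differentially private algorithm with constant multiplicative error and additive error nearly linear in $k$. We give a short proof of their theorem. In place of a greedy search for a small set of candidate centers, our algorithm visits a fixed family of balls once, from small to large. Whenever a ball's noisy count exceeds a threshold, it reports the count and deletes the points in the ball. The accuracy of this sweep follows from a deterministic counting argument. For $n$ points in a ball of diameter $\Delta$ in $\R^d$, the additive error is $O(k\Delta^2(\log(n/\delta_p)+\sqrt{d\log(1/\delta_p)})/\epsilon_p)$, so the factor $\log^2 n\log(1/\delta_p)$ in the original bound also improves to $\log(n/\delta_p)$.
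\end{abstract}

\section{Introduction}

The $k$-means problem asks for $k$ centers that minimize the sum of squared distances from $n$ given points in $\R^d$ to their nearest centers. Without a privacy requirement, it can be approximated within a constant factor in polynomial time \cite{JV,Kanungo}. When the points describe individuals, we would like the centers to be \emph{differentially private} \cite{DMNS}. We work in the central model, in which a trusted curator holds the data and publishes only the centers.

Privacy forces an additive error that grows at least linearly with $k$ \cite{GLMRT,CNX}. Chaturvedi, Nguyen and Xu \cite{CNX} matched this dependence up to logarithmic factors, with constant multiplicative error. Their proof, and the later ones that we know of, run a greedy algorithm that privately selects about $k$ good candidates, up to logarithmic factors, from a very large set. Much of the work goes into showing that the greedy algorithm tolerates noise and that the selections can be made privately and efficiently.

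\paragraph{Question:} Can the same guarantee be obtained without selecting a small set of candidates at all?

\subsection{Related work}

Gupta et al.\ \cite{GLMRT} studied private clustering in finite metrics. Table~\ref{tab:compare} lists later results for high-dimensional Euclidean space. The algorithm of \cite{CNX}, which builds on \cite{JNN}, reduces the dimension and solves a maximum coverage problem on a grid at each of $O(\log n)$ radii by repeated use of the exponential mechanism. It then weights the chosen grid points by noisy counts, clusters them, and returns to $\R^d$ by noisy averaging. Dupr\'e la Tour, Henzinger and Saulpic \cite{DHS} give another proof of an $\tilde O(k\sqrt d)$ bound by analyzing the greedy algorithm of Mettu and Plaxton \cite{MP} under noise. Andersson et al.\ \cite{AACH} extend the coverage approach to fully dynamic streams. Cohen et al.\ \cite{Cohen} combine Meyerson's sketch with a private search for dense balls, and obtain additive error $\tilde O(k^{2.5}\sqrt d)$ online.

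The closest work on the privacy side is that of Ghazi, Kamath, Kumar, Manurangsi and Sealfon \cite{GKKMS}. They observe that subsampling turns a one-sided privacy guarantee into the usual one. They also show that repeated threshold tests with one-sided noise have such a guarantee, and apply this to set cover and to the heavy hitters problem of \cite{KMS}. For $k$-means in an $N$-point metric they obtain additive error $O(k\log(Nn)/\epsilon_p)$ in time polynomial in $N$, using the repeated exponential mechanism followed by noisy counts.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|c|c}
\textbf{Reference} & \textbf{Multiplicative error} & \textbf{Additive error}\\ \hline
Balcan et al.\ \cite{Balcan} & $O(\log^3 n)$ & $\tilde O(k^2+d)$\\
Kaplan and Stemmer \cite{KS} & $O_\eta(1)$ & $\tilde O(k^{1.5}+k^{1+\eta}d^{0.5+\eta})$\\
Jones, Nguyen and Nguyen \cite{JNN} & $O_\eta(1)$ & $\tilde O(k^{1+\eta}d^{0.5+\eta})$\\
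Ghazi, Kumar and Manurangsi \cite{GKM} & $(1+\eta)\alpha^*$ & $\tilde O(k\sqrt d+k^{O_\eta(1)})$\\
Chaturvedi, Nguyen and Xu \cite{CNX} & $O(1)$ & $O(k\log^3 n+k\sqrt{d\log n})$\\
Dupr\'e la Tour et al.\ \cite{DHS} & $O(1)$ & $\tilde O(k\sqrt d)$\\
\textbf{This paper} & $O(1)$ & $O(k\log n+k\sqrt{d\log n})$
\end{tabular}
\caption{\label{tab:compare}Guarantees for $\Delta=\epsilon_p=1$ and $\delta_p=n^{-1.5}$. Here $\eta>0$ is any constant, $\alpha^*$ is the best non-private ratio, and $\tilde O$ hides logarithmic factors.}
\end{table}

\subsection{Contributions}

We prove the following form of the main theorem of \cite{CNX}.

\begin{theorem}\label{thm:main}
Fix a constant $\kappa\ge1$. For all $0<\epsilon_p\le1$ and $0<\delta_p\le1/2$, there is a polynomial-time $(\epsilon_p,\delta_p)$-differentially private algorithm with the following guarantee. Given a dataset $D$ of $n\ge2$ points in $B_{\Delta/2}(0)\subset\R^d$, it returns $k$ centers whose $k$-means cost, with probability at least $1-n^{-\kappa}$, is at most
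\[
O(1)\,f_D(\OPT_D)+O\left(\frac{k\Delta^2\log(n/\delta_p)}{\epsilon_p}\right)+O\left(\frac{k\Delta^2\sqrt{d\log(1/\delta_p)}}{\epsilon_p}\right),
\]
where $f_D(\OPT_D)$ is the optimal cost.
\end{theorem}

Theorem 1.1 of \cite{CNX} follows because $\log(n/\delta_p)=O(\log^2n\log(1/\delta_p))$. The range of the privacy parameters is implicit there; in particular, that proof also needs $\epsilon_p=O(1)$, for its averaging step. The lower bounds of \cite{CNX} are separate results, which we do not revisit.

The usual reason to keep the candidate set small is that every candidate receives a noisy count and these errors add up. Our starting point is that the number of candidates does not matter if each one represents more points than the noise added to it. Every weight is then correct within a factor of two, which affects only the multiplicative error. We therefore use noise in $\{0,\dots,\tau\}$, go through the grid balls in order of increasing radius, and accept \emph{every} ball whose noisy count of remaining points exceeds $2\tau$. The analysis rests on three observations.
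\begin{itemize}
\item After a ball has been visited, at most $2\tau$ points remain in it. So at each radius $r$ only $2k\tau$ points remain near the optimal centers, and their costs $O(k\tau r^2)$ form a geometric series.
\item An empty ball is never accepted, so only polynomially many balls need to be visited.
\item An extra point makes no rejection more likely, and it is counted in at most one accepted ball. This gives one-sided privacy for the candidates and their weights together.
\end{itemize}

Compared with \cite{CNX}, this removes the exponential mechanism and its sampler, the greedy coverage lemma, the recurrence between radii, the privacy-loss tail bound from \cite{GLMRT}, and the separate round of noisy counts. Nor do we need the Mettu--Plaxton analysis on which \cite{DHS} rests. The one added step is subsampling, which costs a Chernoff bound. Apart from standard tail bounds, we cite only composition, the Gaussian mechanism, the Johnson--Lindenstrauss lemma and a non-private approximation algorithm. All four are used in \cite{CNX} as well.

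Several ingredients are borrowed. The grids and the outer plan (project, cluster a proxy dataset, average) are as in \cite{CNX}, and that plan also appears in \cite{Balcan,GKM}. The privacy argument and the treatment of sampling error follow \cite{GKKMS}; we adapt their threshold test so that the noise is bounded and the accepted counts are released. For related uses of one-sided noise and of released counts, see \cite{TKCY,DWZK}. Ignoring empty cells is familiar from thresholded histograms \cite{KKMN}. Scanning by the radius at which a ball becomes heavy recalls the facility location algorithm of \cite{MP}, and a bounded number of points per optimal center and scale is also charged in \cite{Cohen}. Our contribution is to show that one threshold sweep already yields the weighted proxy dataset.

\section{Preliminaries}

\subsection{Objective function}

Datasets are finite multisets, and $X+x$ denotes $X$ with one more copy of $x$. We write $\|\cdot\|$ for the Euclidean norm and $B_r(g)$ for the closed ball of radius $r$ about $g$. The cost of a nonempty set of centers $S$ on $X$ is
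\[
f_X(S)=\sum_{x\in X}\min_{s\in S}\|x-s\|^2 .
\]
Costs scale with $\Delta^2$, so from now on $\Delta=2$ and $D\subset B_1(0)$. Let $\OPT_D\subset B_1(0)$ minimize $f_D$ over sets of at most $k$ points. We assume $k\le n$, since otherwise any centers in the unit ball satisfy the theorem.

\subsection{Differential privacy}

\begin{definition}
Two datasets are \emph{neighbouring} if they have the form $D$ and $D+p$. An algorithm $M$ is $(\epsilon,\delta)$-differentially private if $P(M(D_1)\in E)\le e^\epsilon P(M(D_2)\in E)+\delta$ for all neighbouring $D_1,D_2$, in either order, and all measurable sets $E$ of outputs.
\end{definition}

As in \cite{CNX}, $n$ is a public parameter of the algorithm. Our privacy proof holds for inputs of every size, and our utility proof uses only $|D|\le n$.

\begin{lemma}[Composition, {\cite[Appendix B]{DR}}]\label{lem:comp}
If $M_1$ is $(\epsilon,\delta)$-differentially private, and so is $M_2(\cdot,y)$ for every fixed $y$, then $D\mapsto M_2(D,M_1(D))$ is $(2\epsilon,2\delta)$-differentially private.
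\end{lemma}

\begin{lemma}[Gaussian mechanism, {\cite[Theorem A.1]{DR}}]\label{lem:gauss}
Let $0<\epsilon,\delta<1$, and suppose that the vector $F(D)$ changes by at most $s$ in Euclidean norm between neighbouring datasets. Adding independent $N(0,\sigma^2)$ noise to its coordinates, with $\sigma=s\sqrt{2\ln(2/\delta)}/\epsilon$, is $(\epsilon,\delta)$-differentially private, as is any function of the result.
\end{lemma}

\subsection{Private averaging}

\begin{lemma}\label{lem:avg}
Let $0<\epsilon,\delta,\gamma\le1/2$ and fix a partition of $B_1(0)\subset\R^d$ into $k$ cells. Let cell $j$ contain $n_j$ points of $D$, with mean $\mu_j$ (put $\mu_j=0$ if $n_j=0$). There is an efficient $(\epsilon,\delta)$-differentially private algorithm that returns $\tilde\mu_1,\dots,\tilde\mu_k$ such that, with probability at least $1-\gamma$,
\[
\sum_{j=1}^k n_j\|\tilde\mu_j-\mu_j\|^2=O\left(\frac{\sqrt{\log(1/\delta)}}{\epsilon}\left(k\sqrt d+\sqrt{k\log(1/\gamma)}\right)\right).
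\]
\end{lemma}

\begin{proof}
One point changes the vector $(n_j,n_j\mu_j)_{j\le k}$ by at most $\sqrt2$ in norm. Apply Lemma~\ref{lem:gauss} with $s=\sqrt2$ to get $\tilde n_j=n_j+a_j$ and $\tilde v_j=n_j\mu_j+b_j$, where $\xi=(a_j,b_j)_{j\le k}$ is the noise. Almost surely $\tilde n_j\ne0$. Let $\tilde\mu_j$ be the projection of $\tilde v_j/\tilde n_j$ onto $B_1(0)$. Projecting does not increase the distance to $\mu_j$, so
\[
|\tilde n_j|\,\|\tilde\mu_j-\mu_j\|\le\|\tilde v_j-\tilde n_j\mu_j\|\le|a_j|+\|b_j\| .
\]
Since $n_j\le|\tilde n_j|+|a_j|$ and $\|\tilde\mu_j-\mu_j\|\le2$, we get $n_j\|\tilde\mu_j-\mu_j\|^2\le6|a_j|+2\|b_j\|$. By Cauchy--Schwarz the sum over $j$ is at most $\sqrt{40k}\,\|\xi\|$. Finally, Gaussian concentration gives $\|\xi\|\le\sigma\big(\sqrt{k(d+1)}+\sqrt{2\ln(1/\gamma)}\big)$ with probability at least $1-\gamma$.
\end{proof}

\subsection{Other technical tools}

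\begin{lemma}[Johnson--Lindenstrauss, \cite{JL,IM}]\label{lem:jl}
For $N\ge2$ and $0<\gamma<1$ there is $d'=O(\log(N/\gamma))$ such that a suitably scaled $d'\times d$ Gaussian matrix $T$ has the following property. For any fixed set of at most $N$ points in $\R^d$, with probability at least $1-\gamma$, all pairs $u,v$ in the set satisfy $\frac12\|u-v\|\le\|Tu-Tv\|\le\|u-v\|$.
\end{lemma}

\begin{lemma}[Non-private $k$-means, \cite{JV,Kanungo}]\label{lem:nonprivate}
There are an absolute constant $\alpha$ and a deterministic polynomial-time algorithm $\A$ that, given a nonempty multiset $W$ in Euclidean space, returns at most $k$ points of $W$ such that $f_W(\A(W))\le\alpha f_W(S)$ for every set $S$ of at most $k$ points in that space.
\end{lemma}

Requiring $\A(W)\subset W$ is harmless: moving each center to its nearest point of $W$ at most doubles its distance to any point of $W$.

\begin{lemma}[Chernoff bound]\label{lem:chernoff}
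Let $Y$ be a sum of independent random variables with values in $[0,h]$, and let $t\ge0$. Each of the events $Y>2\mathbb{E}Y+ht$ and $\mathbb{E}Y>2Y+2ht$ has probability at most $e^{-t}$.
\end{lemma}

\begin{proof}
Scale to $h=1$. On $[0,1]$ we have $e^y\le1+2y$ and $e^{-y}\le1-y/2$, so $\mathbb{E}e^{Y}\le e^{2\mathbb{E}Y}$ and $\mathbb{E}e^{-Y}\le e^{-\mathbb{E}Y/2}$. Apply Markov's inequality.
\end{proof}

\section{Algorithm}\label{sec:alg}

We use the following notation, none of which depends on the data.
\begin{itemize}
\item $\epsilon,\delta,\gamma$, budgets: $\epsilon=\epsilon_p/2$, $\delta=\delta_p/2$ and $\gamma=n^{-\kappa}/4$.
\item $q$, sampling rate: $q=1-e^{-\epsilon}$, so that $\epsilon/2\le q\le\epsilon$.
\item $d'$, reduced dimension: $d'=O(\log n)$ is given by Lemma~\ref{lem:jl} with $N=2n+1$.
\item Grid balls: let $m=\lceil\log_2n\rceil$. A \emph{grid ball} is a ball $B_r(g)$ with $r\in\{2^{-m},\dots,\frac14,\frac12,1\}$ and $g\in(r/\sqrt{d'})\,\mathbb{Z}^{d'}$. Grid balls are ordered by increasing radius, and then lexicographically by center.
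\item $L,\tau$, overlap and noise bounds: $L=(m+1)12^{d'}=n^{O(1)}$ and $\tau=\lceil\log_2(L/\delta)\rceil=O(\log(n/\delta))$.
\item $Z$, noise: the number of heads before the first tail in fair coin tosses, capped at $\tau$. Thus $0\le Z\le\tau$, and
\begin{equation}\label{eq:noise}
P(Z=\tau)=2^{-\tau}\le\delta/L,\qquad P(Z=z)\le2P(Z=z+1)\quad\text{for all integers }z<\tau .
\end{equation}
\end{itemize}

The algorithm has four steps.

\paragraph{Step 1:} Draw $T$ as in Lemma~\ref{lem:jl} and let $D'=T(D)$. Form $X$ by keeping each point of $D'$ independently with probability $q$.

\paragraph{Step 2:} Compute the proxy dataset $W=\Sweep(X)$ by Algorithm~\ref{alg:sweep}.

\paragraph{Step 3:} Compute $S'=\A(W)$ and list its points as $s_1,\dots,s_k$, with repetitions if needed.

\paragraph{Step 4:} Partition $B_1(0)\subset\R^d$ by placing $p$ in cell $j$ if $s_j$ is the center nearest to $Tp$, with ties going to the smallest index. Return the private averages $\tilde S=\{\tilde\mu_1,\dots,\tilde\mu_k\}$ of $D$ given by Lemma~\ref{lem:avg}.

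\medskip
\begin{algorithm}[H]
\caption{$\Sweep$}\label{alg:sweep}
\KwData{multiset $X\subset\R^{d'}$}
\KwResult{multiset $W\subset\R^{d'}$}
$U\leftarrow X$\;
$W\leftarrow 2\tau$ copies of the origin\;
\For{each grid ball $B$ that meets $X$, in order}{
  $w_B\leftarrow|U\cap B|+Z_B$, where $Z_B$ is an independent copy of $Z$\;
  \If{$w_B>2\tau$}{
    \emph{accept} $B$: add $w_B$ copies of its center to $W$, and set $U\leftarrow U\setminus B$\;
  }
}
\KwRet{$W$}
\end{algorithm}
\medskip

We need two facts about the grids.

\begin{claim}\label{clm:grid}
(a) For each grid radius $r$, every ball of radius $r/2$ is contained in a grid ball of radius $r$. (b) Every $x\in\R^{d'}$ lies in at most $L$ grid balls, and these can be listed in time $n^{O(1)}$.
\end{claim}

\begin{proof}
Rounding each coordinate to the nearest multiple of $r/\sqrt{d'}$ moves a point by at most $r/2$, which gives (a). For (b), fix $r$ and measure lengths in units of $r/\sqrt{d'}$. If $x$ lies in the grid ball centered at $g$, then $\|x-g\|\le\sqrt{d'}$, so $\|x-g\|_1\le d'$. Hence $g$ differs from the rounding of $x$ by an integer vector $v$ with $\|v\|_1\le2d'$. These vectors can be listed coordinate by coordinate, and their number is at most $\sum_{v\in\mathbb{Z}^{d'}}2^{2d'-\|v\|_1}=4^{d'}3^{d'}$. There are $m+1$ radii.
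\end{proof}

The sweep therefore visits at most $nL$ balls, each with $w_B\le n+\tau$. With real arithmetic and sampling at unit cost, the whole algorithm runs in time polynomial in $n$, $d$ and $\log(1/\delta_p)$.

\section{Utility}

We first show that the sweep moves the sample only a little (Lemma~\ref{lem:move}), so that $S'$ is a good solution for the sample (Lemma~\ref{lem:proxy}). Both statements hold for every value of the noise. We then pass from the sample to $D'$, and from $D'$ to $D$ (Theorem~\ref{thm:utility}).

In the two lemmas, $X\subset B_1(0)$ has at most $n$ points, and $S\subset B_1(0)$ is any set of at most $k$ centers. An accepted ball is emptied, a rejected ball has $|U\cap B|\le w_B\le2\tau$, and $U$ only shrinks. Therefore
\begin{equation}\label{eq:inv}
\text{once radius $r$ has been processed, every grid ball of radius $r$ has at most $2\tau$ points of $U$.}
\end{equation}
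If $x\in X$ is deleted by the ball $B_r(g)$, put $r(x)=r$ and $\grid[x]=g$. If $x$ is never deleted, put $r(x)=1$ and $\grid[x]=0$. In both cases $\|x-\grid[x]\|\le r(x)$.

\begin{lemma}\label{lem:move}
The total movement $M=\sum_{x\in X}\|x-\grid[x]\|^2$ is at most $16f_X(S)+4k\tau$.
\end{lemma}

\begin{proof}
We bound $\sum_x r(x)^2$. The points at distance more than $r(x)/4$ from $S$ contribute at most $16f_X(S)$. The points with $r(x)=2^{-m}$ contribute at most $n4^{-m}\le1$.

Every other point has $r(x)=r$ and lies in $B_{r/4}(s)$ for some $r>2^{-m}$ and $s\in S$. For fixed $r$ and $s$, these points lie in a single grid ball of radius $r/2$ by Claim~\ref{clm:grid}(a), and they are still in $U$ after radius $r/2$ has been processed. By \eqref{eq:inv} there are at most $2\tau$ of them. Summing over $r$ and $s$, they contribute at most $2k\tau(1+\frac14+\frac1{16}+\cdots)\le3k\tau$.
\end{proof}

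\begin{lemma}\label{lem:proxy}
The centers $S'=\A(\Sweep(X))$ satisfy $f_X(S')=O(f_X(S)+k\tau)$.
\end{lemma}

\begin{proof}
Let $\hat X$ be the multiset of the points $\grid[x]$, $x\in X$. Suppose that an accepted ball $B$ deletes $c$ points. Then $c+Z_B>2\tau$ and $0\le Z_B\le\tau$, so $c\le w_B\le2c$. By \eqref{eq:inv} for the grid ball $B_1(0)$, at most $2\tau$ points are never deleted. Thus $W$ contains $\hat X$, and $W$ is contained in two copies of $\hat X$ together with $2\tau$ copies of the origin. Using $\|u+v\|^2\le2\|u\|^2+2\|v\|^2$ to pass between $X$ and $\hat X$, we get
\begin{align*}
f_X(S')&\le2M+2f_{\hat X}(S')\le2M+2f_W(S')\le2M+2\alpha f_W(S),\\
f_W(S)&\le2f_{\hat X}(S)+2\tau\le4M+4f_X(S)+2\tau .
\end{align*}
Now apply Lemma~\ref{lem:move}.
\end{proof}

\begin{theorem}\label{thm:utility}
With probability at least $1-4\gamma=1-n^{-\kappa}$, the cost $f_D(\tilde S)$ satisfies the bound in Theorem~\ref{thm:main}.
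\end{theorem}

\begin{proof}
With probability at least $1-\gamma$, the conclusion of Lemma~\ref{lem:jl} holds for $D\cup\OPT_D\cup\{0\}$. Fix such a $T$ and let $S^*=T(\OPT_D)$. Then $D'$ and $S^*$ lie in $B_1(0)$, and $f_{D'}(S^*)\le f_D(\OPT_D)$.

\emph{From the sample to $D'$.} Let $G$ be the set of centers of the grid balls that meet $D'$. This set does not depend on the sample. It has at most $nL$ points, lies in $B_2(0)$, and contains every point of $W$. So $S'$ is one of the at most $(nL)^k$ nonempty subsets of $G$ of size at most $k$. For each fixed $S\subset B_2(0)$, the cost $f_X(S)$ is a sum of independent terms in $[0,9]$ with mean $qf_{D'}(S)$. Take $t=k\ln(nL/\gamma)=O(k\log n)$. By Lemma~\ref{lem:chernoff} and a union bound over those subsets and $S^*$, with probability at least $1-2\gamma$,
\[
qf_{D'}(S')\le2f_X(S')+18t\qquad\text{and}\qquad f_X(S^*)\le2qf_{D'}(S^*)+9t .
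\]
Lemma~\ref{lem:proxy} with $S=S^*$ links these inequalities. Dividing by $q\ge\epsilon/2$ gives
\begin{equation}\label{eq:lowdim}
f_{D'}(S')=O\left(f_D(\OPT_D)+\frac{k\log(n/\delta)}{\epsilon}\right).
\end{equation}

\emph{From $D'$ to $D$.} For a nonempty multiset $A$ with mean $\mu$ and any point $y$, expanding the squares gives
\[
\sum_{p\in A}\|p-y\|^2=\frac1{2|A|}\sum_{p,p'\in A}\|p-p'\|^2+|A|\,\|y-\mu\|^2 .
\]
Let $D_j$ consist of the $n_j$ points of $D$ in cell $j$ of Step 4, with mean $\mu_j$. For each nonempty $D_j$, apply the identity to $(D_j,\tilde\mu_j)$ and to $(T(D_j),s_j)$. Since $\|p-p'\|\le2\|Tp-Tp'\|$ on $D$,
\[
\sum_{p\in D_j}\|p-\tilde\mu_j\|^2\le4\sum_{p\in D_j}\|Tp-s_j\|^2+n_j\|\tilde\mu_j-\mu_j\|^2 .
\]
Sum over $j$ and use Lemma~\ref{lem:avg}. Except with a further probability $\gamma$,
\[
f_D(\tilde S)\le4f_{D'}(S')+O\left(\frac{k\sqrt{d\log(1/\delta)}+\sqrt{k\log n\log(1/\delta)}}{\epsilon}\right).
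\]
The theorem follows from \eqref{eq:lowdim} and $\sqrt{\log n\log(1/\delta)}\le\log(n/\delta)$.
\end{proof}

\section{Privacy}

The following theorem completes the proof of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:privacy}
The algorithm of Section~\ref{sec:alg} is $(\epsilon_p,\delta_p)$-differentially private.
\end{theorem}

Following \cite{GKKMS}, we prove only one of the two privacy inequalities for the sweep. Subsampling supplies the other.

\begin{lemma}\label{lem:onesided}
For every finite multiset $X\subset\R^{d'}$, every $x\in\R^{d'}$ and every set $E$ of outputs,
\[
P(\Sweep(X+x)\in E)\le2P(\Sweep(X)\in E)+\delta .
\]
\end{lemma}

\begin{proof}
A ball that misses the input would always be rejected, because $Z\le\tau$. We may therefore let both runs visit the same finite list, namely the grid balls that meet $X+x$. Call the noise \emph{good} if $Z_B<\tau$ for every grid ball $B\ni x$. By \eqref{eq:noise} and Claim~\ref{clm:grid}(b), it is good with probability at least $1-\delta$.

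A \emph{transcript} lists the accepted balls and their values $w_B$, and so determines the output. Fix a transcript $\pi$. If a run agrees with $\pi$ before it reaches $B$, then at that moment $U$ consists of the input points outside the balls that $\pi$ accepts before $B$. Hence $\pi$ determines the count $|U\cap B|$, which we call $c_B$ for the input $X$ and $c'_B$ for $X+x$. Producing $\pi$ thus imposes a separate condition on each $Z_B$, and the two probabilities
\[
P(\text{the run on $X+x$ has transcript $\pi$ and good noise})\quad\text{and}\quad P(\text{the run on $X$ has transcript $\pi$})
\]
are products with one factor for each ball. We compare the factors.
\begin{itemize}
\item If $\pi$ rejects $B$, then $P(c'_B+Z\le2\tau)\le P(c_B+Z\le2\tau)$, since $c'_B\ge c_B$.
\item If $B$ is the first accepted ball that contains $x$, then $c'_B=c_B+1$, and \eqref{eq:noise} gives
\[
P(c'_B+Z=w_B\text{ and }Z<\tau)\le2P(c_B+Z=w_B).
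\]
\item If $B$ is any other accepted ball, then $x$ is outside $B$ or already deleted, so $c'_B=c_B$.
\end{itemize}
The first product is therefore at most twice the second. Sum over the transcripts whose output lies in $E$, and add $\delta$ for the event that the noise is not good.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:privacy}]
Since $T$ is independent of the data, it suffices to prove privacy for every fixed $T$. Fix a set $E$, and let $\rho$ and $\rho'$ be the probabilities that $W\in E$ on the inputs $D$ and $D+p$. Conditioning on whether $Tp$ is sampled, we have $\rho'=(1-q)\rho+q\rho^+$, where $\rho^+$ is the probability given that it is. Averaging Lemma~\ref{lem:onesided} over the sample of $T(D)$ gives $0\le\rho^+\le2\rho+\delta$. Hence
\[
e^{-\epsilon}\rho=(1-q)\rho\le\rho'\le(1+q)\rho+\delta\le e^{\epsilon}\rho+\delta ,
\]
and the release of $W$ is $(\epsilon,\delta)$-differentially private. Given $T$ and $W$, the partition in Step 4 is fixed, so that step is $(\epsilon,\delta)$-differentially private by Lemma~\ref{lem:avg}. By Lemma~\ref{lem:comp} the whole algorithm is differentially private with parameters $(2\epsilon,2\delta)=(\epsilon_p,\delta_p)$.
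\end{proof}

\end{document}
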